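\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\br{\mathbf{r}}
\def\bb{\mathbf{b}}
\def\bc{\mathbf{c}}
\def\bG{\mathbf{G}}
\def\cX{\mathcal{X}}
\def\cK{\mathcal{K}}
\def\cN{\mathcal{N}}
\def\cQ{\mathcal{Q}}
\def\fu{\mathfrak{u}}
\def\Hom{\mathrm{Hom}}

\begin{document}

\title[Projective normality of weight varieties]{Projective Normality of the
Weight Varieties of the Classical Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we prove that every weight variety (torus quotient of a flag
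manifold) of $GL_n(\C)$ is projectively normal for the $N$--th power of its
polarization whenever $N\geq n-1$, and that its homogeneous coordinate ring is
generated in degrees at most $2n-3$. The earlier bounds were quadratic in $n$.
For Grassmannians no power is needed unless the level lies on a wall. Thus the
moduli space $M_{\br}(\mathbb{CP}^{k-1})$ of weighted configurations of points
is projectively normal for every integral $\br$ not on a wall, and so is the
quotient of $Gr_k(\C^n)$ polarized by $n\varpi_k$. Using the Chevalley duality of
Howard and Millson we deduce a linear bound for the orthogonal and symplectic
groups as well. All of these results pass to Schubert and Richardson varieties.
We conclude by showing that generators of degree of order $\sqrt{n/\log n}$ do
occur.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we study the generators of the homogeneous coordinate rings of
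weight varieties. Let $G$ be a complex reductive group, $\lambda$ a dominant
weight and $\br$ any weight. The Cartan product makes
$$R(\lambda,\br)=\bigoplus_{N=0}^{\infty}V_{N\lambda}[N\br]$$
into a graded normal domain. Its projective spectrum is the Mumford quotient by
a maximal torus, at level $\br$, of the flag manifold attached to $\lambda$. If
the ring is generated in degree one, then $V_\lambda[\br]$ embeds the quotient
as a projectively normal variety. Howard and Millson \cite{HM} found a duality
among these rings, induced by the Chevalley involution. We will use that duality
below, and we keep their notation. We treat first the Grassmannians, then all flag
manifolds of $GL_n(\C)$, and then the orthogonal and symplectic groups.

\subsection{Results for torus quotients of Grassmannians}

Let $H\subset GL_n(\C)$ be the diagonal torus and let
$\varpi_k=(1,\dots,1,0,\dots,0)$, with $k$ ones. Let $\br=(r_1,\dots,r_n)$ consist
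of positive integers with sum $|\br|=ka$, where $a$ is an integer. Then
$R(a\varpi_k,\br)$ is the ring of projective invariants of $n$ points in
$\mathbb{CP}^{k-1}$ with weights $\br$, and its projective spectrum is
$$Gr_k(\C^n)//_{\br}H\cong M_{\br}(\mathbb{CP}^{k-1}).$$
Its degree one part is spanned by the products of $a$ Pl\"ucker coordinates in which
the index $i$ appears $r_i$ times. We say that $\br$ is \emph{on a wall} if
$\sum_{i\in I}r_i=ca$ for some subset $I$ and some integer $c$ with $0<c<k$. Away
from the walls every semistable point is stable and the quotient is smooth.

\begin{theorem}\label{grassmannians}
\hfill
\begin{enumerate}
\item If $\br$ is not on a wall, or more generally if $a\geq n-1$, then
$R(a\varpi_k,\br)$ is generated in degree one.
\item In all cases $R(a\varpi_k,\br)$ is generated in degrees at most $2k-1$.
\end{enumerate}
\end{theorem}

For $k=2$ the ring is always generated in degree one. This is Kempe's theorem
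\cite{Kempe}, which is the starting point for the determination of the relations in
\cite{HMSV}. For $k\geq3$ some hypothesis is needed. The invariant expressing that
six points lie on a conic is a generator of degree two, see \cite{DO}, and Nayek and
Saha \cite{NS} showed that $R(2\varpi_k,\varpi_{2k})$ fails to be generated in degree
one for larger $k$ as well.

Taking $a=n$ and $\br=(k,\dots,k)$ we find that the torus quotient of $Gr_k(\C^n)$ is
projectively normal for the descent of the line bundle attached to $n\varpi_k$. This
case is studied in \cite{BKS} and \cite{NPJ}. Those papers prove projective normality
for $k=2$, and \cite{BKS} proves it for the quotient of one Schubert variety in
$Gr_3(\C^7)$.

\subsection{Results for torus quotients of flag manifolds}

Now let $\lambda=a_1\varpi_{k_1}+\dots+a_m\varpi_{k_m}$, where
$0<k_1<\dots<k_m<n$ and the $a_p$ are positive integers. Let $\br\in\Z^n$ be
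arbitrary. The following is our main result. It is proved in \S\ref{consequences}.

\begin{theorem}\label{flags}
Let $M\leq N$ be positive integers such that $Ma_p\geq n-1$ for all $p$. Then the
Cartan product
$$V_{M\lambda}[M\br]\otimes V_{N\lambda}[N\br]\longrightarrow
V_{(M+N)\lambda}[(M+N)\br]$$
is onto.
\end{theorem}

\begin{corollary}\label{flagcorollary}
\hfill
\begin{enumerate}
\item If $a_p\geq n-1$ for all $p$, then $R(\lambda,\br)$ is generated in degree one.
\item For all $\lambda$ and $\br$, the ring $R(N\lambda,N\br)$ is generated in degree
one whenever $N\geq n-1$.
\item For all $\lambda$ and $\br$, the ring $R(\lambda,\br)$ is generated in degrees
at most $2n-3$.
\end{enumerate}
\end{corollary}

For instance, if $\lambda$ is any dominant weight of $SL_n(\C)$ then $n\lambda$ is in
the root lattice, and the quotient at level zero is projectively normal for
$n\lambda$.

\begin{remark}
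Howard \cite{Howard} proved that $V_\lambda[\br]$ has no base points on the semistable
locus. From this Howard and McAllister \cite{HMc} deduced that $R(\lambda,\br)$ is
generated in degrees less than its Krull dimension. For the manifold of full flags
their bound is in general $\binom{n-1}{2}$. They also showed that the
Gelfand--Tsetlin degeneration of $R(\lambda,\br)$ can have generators of degree
exponential in $n$, so that degeneration does not lead to results like ours.
\end{remark}

\subsection{Results for the orthogonal and symplectic groups}

Let $G$ be $SO_n(\C)$ with $n\geq3$, or $Sp_n(\C)$ with $n$ even, and let
$\ell=\lfloor n/2\rfloor$. Let $\lambda,\br\in\Z^\ell$, with $\lambda\neq0$ and
$\lambda_1\geq\dots\geq\lambda_\ell\geq\lambda_{\ell+1}=0$. For $SO_{2\ell}(\C)$ an
outer automorphism reduces the case $\lambda_\ell<0$ to this one. Let
$a_1,\dots,a_m$ be the nonzero differences $\lambda_i-\lambda_{i+1}$. The next theorem
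is proved in \S\ref{classical}.

\begin{theorem}\label{isometrygroups}
Let $M\leq N$ be positive integers such that $Ma_p\geq n-1$ for all $p$. Then the
Cartan product
$$V_{2M\lambda}[2M\br]\otimes V_{2N\lambda}[2N\br]\longrightarrow
V_{2(M+N)\lambda}[2(M+N)\br]$$
is onto. In particular $R(2N\lambda,2N\br)$ is generated in degree one for all
$N\geq n-1$.
\end{theorem}

For spin weights one applies the theorem to $2\lambda$ and $2\br$. The factor $2$
cannot be dropped. For $SO_5(\C)$ with $\lambda=(1,0)$ and $\br=0$, the ring
$R(\lambda,\br)$ is a polynomial ring on generators of degrees one and two, so none of
its odd Veronese subrings is generated in degree one.

In \S\ref{classical} we also show that all three theorems hold for Schubert and
Richardson varieties, and we give an application to the self-dual torus orbits
considered at the end of \cite{HM}. In \S\ref{lowerbounds} we show that our bounds
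cannot be replaced by bounds independent of $n$.

\subsection{The idea of the proof}

An element of $R_M\otimes R_N$ is a function of two configurations. Its image in
$R_{M+N}$ is its restriction to the pairs of configurations which are related by a
group element. These pairs are cut out by equations that still make sense when the
group element degenerates to a singular matrix. The Koszul complex of the equations
therefore lives on a vector space $\cX$ of matrices. Its invariant sections over $\cX$
form $R_M\otimes R_N$, while its invariant sections over the open orbit form
$R_{M+N}$. So surjectivity becomes a problem of extending sections across the other
orbits. We compute the obstruction at each orbit by Kostant's theorem, and a numerical
inequality (Lemma \ref{inequality}) shows that it vanishes.

Koszul complexes of this kind were used to describe diagonals by Kapranov
\cite{Kapranov} for Grassmannians, and related complexes by King and Walter \cite{KW}
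for moduli of modules. The analysis of invariant local cohomology one stratum at a
time is due to Van den Bergh \cite{VdB} and Teleman \cite{Teleman}. Here we apply it
to the space of matrices relating two configurations.

\section{The homogeneous coordinate ring of a product of Grassmannians}

All of our theorems will follow from one statement about products of Grassmannians.
Let $U=\C^n$. Fix integers $1\leq k_p\leq n$ and $a_p\geq1$ for $1\leq p\leq m$. The
$k_p$ need not be distinct. The homogeneous coordinate ring of
$\prod_pGr_{k_p}(\C^n)$ is
$$A=\bigoplus_{N=0}^\infty A_N,\qquad A_N=\bigotimes_{p}V_{Na_p\varpi_{k_p}}.$$
Let $E_p$ be a vector space of dimension $k_p$. We write $S(\cdot)$ for the symmetric
algebra and $S_\lambda$ for the Schur functors. By the Cauchy formula,
\begin{equation}\label{cauchy}
A_N=\Big(S\big(\textstyle\bigoplus_pE_p\otimes U\big)\otimes
\bigotimes_p(\det E_p)^{-Na_p}\Big)^{\prod GL(E_p)},
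\end{equation}
and the product in $A$ is the product of polynomials.

We will need subtori of $H$. Divide $\{1,\dots,n\}$ into $d$ nonempty \emph{blocks},
and let $U=U_1\oplus\dots\oplus U_d$ be the corresponding decomposition. Let
$T=(\C^*)^d\subset H$ act on each $U_s$ by a scalar. For $\br\in\Z^d$ we let
$A_N\langle\br\rangle$ denote the $T$--weight space of weight $\br$. It is the sum of
the $H$--weight spaces $A_N[\bc]$ for which the sum of the $c_i$ over the $s$--th
block is $r_s$.

\begin{theorem}\label{products}
Let $M\leq N$ be positive integers such that $Ma_p\geq n-1$ for all $p$. Then for every
division into blocks and every $\br\in\Z^d$ the multiplication
$$A_M\langle M\br\rangle\otimes A_N\langle N\br\rangle\longrightarrow
A_{M+N}\langle(M+N)\br\rangle$$
is onto.
\end{theorem}

The proof occupies the next two sections. We may assume that $|\br|=\sum k_pa_p$,
since otherwise the target is zero. We put
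$$\alpha_p=Ma_p,\qquad\beta_p=Na_p.$$

\section{The Koszul complex and its local cohomology}

\subsection{The complex}

Let $E_p'$ be a second vector space of dimension $k_p$. Put
$$\cX=\prod_p\Hom(E_p',E_p)\times\C^d,\qquad
\bG=\prod_p\big(GL(E_p)\times GL(E_p')\big)\times T\times T.$$
The group $\bG$ acts on $\cX$ by
$$(g,g',z,z')\cdot(\phi,t)=(g\phi g'^{-1},\,z^{-1}z't).$$
Let
$$F=\bigoplus_pE_p'\otimes U,\qquad
F'=\bigoplus_p\big(E_p\otimes U\ \oplus\ E'_p\otimes U\big).$$
The general linear groups act on $F$ and $F'$ in the evident way. The first copy of
$T$ acts through $U$ on $F$ and on the summands $E_p\otimes U$ of $F'$. The second
copy acts through $U$ on the summands $E_p'\otimes U$ of $F'$. Each point
$(\phi,t)\in\cX$ defines a linear map $F\to F'$ by
\begin{equation}\label{linearmap}
e'\otimes u\longmapsto\phi_p(e')\otimes u-t_s\,e'\otimes u,
\qquad e'\in E_p',\ u\in U_s.
\end{equation}
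This family of maps is $\bG$--equivariant. Let $\chi$ be the character
$$\chi=\bigotimes_p(\det E_p)^{\alpha_p}\otimes(\det E_p')^{\beta_p}\otimes(M\br,N\br)$$
of $\bG$. We define $\cK$ to be the Koszul complex of \eqref{linearmap} twisted by
$\chi^{-1}$, so that
$$\cK^{-j}=\mathcal O_{\cX}\otimes\textstyle\bigwedge^jF\otimes S(F')\otimes\chi^{-1}.$$
It is a bounded complex. It is also a direct sum of complexes of equivariant vector
bundles of finite rank, one for each total degree in $F$ and $F'$.

Let $\cX^\circ$ be the open orbit, on which all the $\phi_p$ are invertible and all
the $t_s$ are nonzero.

\begin{lemma}\label{restriction}
The restriction map
$\mathbb H^0(\cX,\cK)^{\bG}\to\mathbb H^0(\cX^\circ,\cK)^{\bG}$ is the multiplication
map of Theorem \ref{products}.
\end{lemma}

\begin{proof}
Consider a nonzero invariant global section of $\cK^{-j}$ which is homogeneous of
degree $x$ in $\bigoplus E_p\otimes U$, of degree $y$ in $\phi$ and of degree $w$ in
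$t$. Invariance under the scalars in $\prod GL(E_p)$ gives $x-y=\sum k_p\alpha_p$.
Invariance under the scalars in the first copy of $T$ gives
$x+j+w=M|\br|=\sum k_p\alpha_p$. Hence $y=j=w=0$. Since $\cX$ is affine,
\eqref{cauchy} now gives
$$\mathbb H^0(\cX,\cK)^{\bG}=(S(F')\otimes\chi^{-1})^{\bG}
=A_M\langle M\br\rangle\otimes A_N\langle N\br\rangle.$$

Next identify $E_p'$ with $E_p$ and consider the point of $\cX^\circ$ where every
$\phi_p$ is the identity and every $t_s$ is $1$. Its stabilizer is the diagonal
subgroup $\prod GL(E_p)\times T$. At this point \eqref{linearmap} is injective, and
passing to its cokernel identifies the two copies of $E_p\otimes U$. So the fiber of
$\cK$ is a resolution of $S(\bigoplus E_p\otimes U)\otimes\chi^{-1}$. By \eqref{cauchy}
the invariants of the stabilizer in this space form $A_{M+N}\langle(M+N)\br\rangle$.
Identifying the two sets of variables is multiplication.
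\end{proof}

\subsection{A criterion for extending sections}

The group $\bG$ has finitely many orbits on $\cX$. For a point $o\in\cX$ let $P$ be its
stabilizer, $L$ a Levi subgroup of $P$, and $\fu$ the Lie algebra of the unipotent
radical of $P$. Let $\cN$ be the normal space to the orbit at $o$, let $h=\dim\cN$, and
let $\cK_o$ be the fiber of $\cK$ at $o$. Put
\begin{equation}\label{obstruction}
\mathcal E^{q,j}_o=H^q\big(\fu,\ H^{-j}(\cK_o)\otimes S(\cN)\otimes\det\cN\big)^L.
\end{equation}

\begin{lemma}\label{criterion}
Suppose that $\mathcal E^{q,j}_o=0$ whenever $o\notin\cX^\circ$ and $h+q-j=1$. Then the
restriction map of Lemma \ref{restriction} is onto.
\end{lemma}

\begin{proof}
We add the orbits to $\cX^\circ$ one at a time, in order of decreasing dimension. At
each step we have an invariant open set $\Omega$ and an orbit $Z=\bG/P$ which is closed
in $\Omega$. Since $\bG$ is reductive, the sequence
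$$\mathbb H^0(\Omega,\cK)^{\bG}\to\mathbb H^0(\Omega\setminus Z,\cK)^{\bG}
\to\mathbb H^1_Z(\Omega,\cK)^{\bG}$$
is exact. It suffices to show that the last term vanishes.

The orbit $Z$ is smooth of codimension $h$. Hence the only nonzero local cohomology
sheaf of $\mathcal O_\Omega$ along $Z$ is $\mathcal H^h_Z$, and
$$\mathbb H^1_Z(\Omega,\cK)=\mathbb H^{1-h}(\Omega,\cK\otimes\mathcal H^h_Z).$$
The filtration of $\mathcal H^h_Z$ by order of pole is exhaustive. Its graded pieces are
the homogeneous bundles on $Z$ with fibers $S^\nu(\cN)\otimes\det\cN$, $\nu\geq0$.
Cohomology commutes with direct limits, so it is enough to prove the vanishing with
$\mathcal H_Z^h$ replaced by one of these pieces.

The cohomology sheaves of $\cK|_Z$ are the homogeneous bundles with fibers
$H^{-j}(\cK_o)$. If $\mathcal W$ is the homogeneous bundle with fiber $W$, then
$$H^q(\bG/P,\mathcal W)^{\bG}=H^q(P,W)=H^q(\fu,W)^L.$$
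The first equality holds because $\bG$ is linearly reductive, see \cite{Jantzen},
I.4.5 and I.5.12. The second holds because we are in characteristic zero. So in the
hypercohomology spectral sequence the terms of total degree $1-h$ are summands of the
groups $\mathcal E_o^{q,j}$ with $q-j=1-h$. These vanish by hypothesis.
\end{proof}

\subsection{The orbits}\label{orbits}

We may choose $o=(\phi,t)$ in its orbit so that $t_s=0$ for $s$ in a subset
$I\subset\{1,\dots,d\}$ and $t_s=1$ otherwise. Put
$$U_I=\bigoplus_{s\in I}U_s,\qquad U^I=\bigoplus_{s\notin I}U_s,\qquad
r_I=\sum_{s\in I}r_s,$$
and
$$C_p=\ker\phi_p,\qquad J_p=E_p'/C_p\cong\mathrm{im}\,\phi_p\subset E_p,\qquad
K_p=E_p/J_p.$$
Let $c_p=\dim C_p=\dim K_p$. Then
\begin{gather*}
L=\prod_p\big(GL(C_p)\times GL(J_p)\times GL(K_p)\big)\times
\{(z,z'):z_s=z_s'\text{ for }s\notin I\},\\
\fu=\bigoplus_p\Hom(K_p,J_p)\oplus\Hom(J_p,C_p),\\
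\cN=\bigoplus_p(C_p^*\otimes K_p)\oplus\C^I,\qquad h=|I|+\sum_pc_p^2.
\end{gather*}
Here $\Hom(K_p,J_p)\subset\mathfrak{gl}(E_p)$ and
$\Hom(J_p,C_p)\subset\mathfrak{gl}(E'_p)$, and $(z,z')$ acts on the $s$--th line of
$\C^I$ by $z_s^{-1}z_s'$.

The cohomology of the Koszul complex of a linear map is the exterior algebra of its
kernel tensored with the symmetric algebra of its cokernel. The kernel of
\eqref{linearmap} at $o$ is $\bigoplus_pC_p\otimes U_I$. In the cokernel, a block
$s\in I$ contributes $(K_p\oplus E_p')\otimes U_s$. A block $s\notin I$ contributes
$E_p\otimes U_s$, by means of the map $(e,e')\mapsto e+\phi_p(e')$. Therefore
\begin{equation}\label{fiber}
H^*(\cK_o)\otimes\chi=\bigotimes_p\ S(E_p\otimes U^I)\otimes S(E_p'\otimes U_I)\otimes
\textstyle\bigwedge(C_p\otimes U_I)\otimes S(K_p\otimes U_I),
\end{equation}
where $H^{-j}$ is the part of exterior degree $j$.

The point of this formula is that $\Hom(K_p,J_p)$ acts only on the factor
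$S(E_p\otimes U^I)$, which is a polynomial representation of $GL(E_p)$. In the same way
$\Hom(J_p,C_p)$ acts only on the polynomial representation $S(E_p'\otimes U_I)$ of
$GL(E_p')$. Neither acts on $\cN$ or on $\chi$.

\section{The vanishing of the obstructions}

\subsection{Kostant's theorem}

We recall the case of Kostant's theorem \cite{Kostant} that we need. Let $B\subset E$ be
vector spaces with $\dim B=f$ and $\dim E/B=g$, and let $\lambda$ be a partition with at
most $f+g$ parts. Consider the pairs of weakly decreasing sequences $\xi\in\Z^f$,
$\eta\in\Z^g$ such that the numbers
$$\xi_x-x\quad(1\leq x\leq f),\qquad\eta_y-f-y\quad(1\leq y\leq g)$$
are a rearrangement of the numbers $\lambda_z-z$, $1\leq z\leq f+g$. Call $(x,y)$ an
\emph{inversion} if $\xi_x-x<\eta_y-f-y$. Then
$$H^q\big(\Hom(E/B,B),S_\lambda E\big)=\bigoplus S_\xi B\otimes S_\eta(E/B),$$
the sum being over the pairs $(\xi,\eta)$ with exactly $q$ inversions. Note that
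$|\xi|+|\eta|=|\lambda|$.

\begin{lemma}\label{inversions}
Let $(\xi,\eta)$ be such a pair, with $q$ inversions.
\begin{enumerate}
\item All $\eta_y$ are nonnegative, and $|\eta|\geq q$.
\item If $y$ occurs in exactly $i\geq1$ inversions, then $\eta_y\geq\xi_f+i+1$.
\item If $x$ occurs in exactly $i\geq1$ inversions, then $\xi_x\leq\eta_1-i-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $y$ occurs in $i\geq0$ inversions. Then $\eta_y-f-y$ is in position $z=f+y-i$
when the numbers are arranged in decreasing order. Hence $\eta_y=\lambda_z+i\geq i$,
which gives (1). If $i\geq1$ then $(f+1-i,y)$ is an inversion, so
$\eta_y\geq\xi_{f+1-i}+i+y$. This gives (2). In (3) the pair $(x,i)$ is an inversion, so
$\xi_x\leq\eta_i+(x-f)-i-1$.
\end{proof}

\subsection{The shape of an obstruction}\label{shape}

Suppose that $\mathcal E_o^{q,j}\neq0$. We apply the K\"unneth formula and Kostant's
theorem to \eqref{obstruction} and \eqref{fiber}, and separate the result by degrees. We
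obtain a summand that contains a nonzero $L$--invariant. It is a tensor product over $p$,
times a factor $S^{\nu_0}(\C^I)\otimes\det\C^I\otimes\chi^{-1}$. As a representation of
$GL(C_p)\times GL(J_p)\times GL(K_p)$, its $p$--th factor is a sum of copies of
\begin{multline}\label{summand}
(S_{\mu_p}J_p\otimes S_{\kappa_p}K_p)\otimes(S_{\gamma_p}C_p\otimes S_{\pi_p}J_p)
\otimes\textstyle\bigwedge^{j_p}(C_p\otimes U_I)\otimes S^{x_p}(K_p\otimes U_I)\\
\otimes S^{\nu_p}(C_p^*\otimes K_p)\otimes(\det K_p)^{c_p}\otimes(\det C_p)^{-c_p}.
\end{multline}
Here $(\mu_p,\kappa_p)$ is a Kostant pair for $J_p\subset E_p$, with $q_p$ inversions.
The pair $(\gamma_p,\pi_p)$ is a Kostant pair for $C_p\subset E_p'$, with $q_p'$
inversions, and it comes from the part of $S(E_p'\otimes U_I)$ of degree
$|\gamma_p|+|\pi_p|$. We have
$$q=\sum_p(q_p+q_p'),\qquad j=\sum_pj_p.$$
Since there is an invariant, \eqref{summand} contains the character
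\begin{equation}\label{character}
(\det K_p)^{\alpha_p}\otimes(\det J_p)^{\alpha_p+\beta_p}\otimes(\det C_p)^{\beta_p}.
\end{equation}

We first use the center of $L$. Put $\nu=\nu_0+\sum_p\nu_p$.

\begin{lemma}\label{balance}
$\displaystyle N\sum_p|\kappa_p|+M\sum_p|\pi_p|=(M+N)(j-h-\nu)$.
\end{lemma}

\begin{proof}
The scalars in $GL(K_p)$ and in $GL(C_p)$ give
$$|\kappa_p|+x_p+\nu_p+c_p^2=Mc_pa_p,\qquad|\gamma_p|+j_p-\nu_p-c_p^2=Nc_pa_p.$$
In each copy of $T$, the one-parameter subgroup which acts by a scalar on $U_I$ and
trivially on $U^I$ lies in $L$. These two subgroups give
$$\sum_p(x_p+j_p)-\nu_0-|I|=Mr_I,\qquad\sum_p(|\gamma_p|+|\pi_p|)+\nu_0+|I|=Nr_I.$$
Put $\delta=\sum_pc_pa_p-r_I$. Eliminating the $x_p$ and the $|\gamma_p|$ we find
$$\sum_p|\kappa_p|=M\delta+(j-h-\nu),\qquad\sum_p|\pi_p|=-N\delta+(j-h-\nu).$$
The lemma follows by eliminating $\delta$.
\end{proof}

The next lemma is the only place where the hypotheses on $M$ and $N$ are used.

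\begin{lemma}\label{inequality}
For each $p$ we have $(M+N)(q_p+q_p')\leq N|\kappa_p|+M|\pi_p|$.
\end{lemma}

\begin{proof}
In this proof we drop the index $p$, and subscripts denote the entries of a sequence.
After multiplying by $a_p$, the assertion reads
\begin{equation}\label{goal}
(\alpha+\beta)(q+q')\leq\beta|\kappa|+\alpha|\pi|,
\end{equation}
and the hypotheses are $\beta\geq\alpha\geq n-1$. Let $e=\dim J$. The entries of $\kappa$
and $\pi$ are nonnegative by Lemma \ref{inversions}(1). If $c=0$ or $e=0$ then $q=q'=0$
and we are done. So assume that $c,e\geq1$.

We draw three consequences from the fact that \eqref{summand} contains
\eqref{character}. For $GL(J)$ it says that $S_\mu J\otimes S_\pi J$ contains
$(\det J)^{\alpha+\beta}$, whence
\begin{equation}\label{conditionJ}
\mu_{e+1-l}+\pi_l=\alpha+\beta,\qquad1\leq l\leq e.
\end{equation}
For $GL(K)$ it implies that $(\alpha-\kappa_c,\dots,\alpha-\kappa_1)$ is a weight of
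$$S^x(K\otimes U_I)\otimes S^\nu(C^*\otimes K)\otimes(\det K)^c.$$
Every entry of such a weight is at least $c$. Hence
\begin{equation}\label{conditionK}
0\leq\kappa_1\leq\alpha-c,\qquad\text{and in particular }c\leq\alpha.
\end{equation}
For $GL(C)$ it implies that $(\beta-\gamma_c,\dots,\beta-\gamma_1)$ is a weight of
$$\textstyle\bigwedge^j(C\otimes U_I)\otimes S^\nu(C^*\otimes K)\otimes(\det C)^{-c}.$$
Every entry of such a weight is at most $\dim U_I-c\leq n-c$. Hence
\begin{equation}\label{conditionC}
\gamma_c\geq\beta+c-n.
\end{equation}

For $1\leq l\leq e$, let $i_l$ be the number of inversions of $(\mu,\kappa)$ that involve
the entry $\mu_{e+1-l}$. Let $i'_l$ be the number of inversions of $(\gamma,\pi)$ that
involve the entry $\pi_l$. Then $\sum i_l=q$, $\sum i'_l=q'$ and $i'_l\leq c$. We claim
that
\begin{equation}\label{row}
\alpha\pi_l\geq\alpha i_l+(\alpha+\beta)i'_l.
\end{equation}
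This is clear if $i_l=i'_l=0$.

Suppose that $i_l\geq1$. By Lemma \ref{inversions}(3), \eqref{conditionJ} and
\eqref{conditionK},
$$\pi_l\geq\alpha+\beta-\kappa_1+i_l\geq\beta+c+i_l.$$
Since $\alpha\geq c\geq i'_l$ we get
$$\alpha\pi_l\geq\alpha i_l+\alpha\beta+\alpha c\geq\alpha i_l+(\alpha+\beta)c
\geq\alpha i_l+(\alpha+\beta)i'_l.$$

Suppose finally that $i_l=0$ and $i'_l\geq1$. By Lemma \ref{inversions}(2) and
\eqref{conditionC} we have $\pi_l-i'_l\geq\beta+c-n+1$. Therefore
$$\alpha(\pi_l-i'_l)\geq\alpha(\beta+c-n+1)
=\beta c+(\beta-\alpha)(\alpha-c)+\alpha(\alpha-n+1)\geq\beta c\geq\beta i'_l.$$
This proves \eqref{row}.

Summing \eqref{row} over $l$ gives $\alpha|\pi|\geq\alpha q+(\alpha+\beta)q'$. Lemma
\ref{inversions}(1) gives $\beta|\kappa|\geq\beta q$. The sum of these two inequalities
is \eqref{goal}.
\end{proof}

\subsection{The proof of Theorem \ref{products}}

Suppose that $\mathcal E_o^{q,j}\neq0$. Summing Lemma \ref{inequality} over $p$ and
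applying Lemma \ref{balance}, we obtain $q\leq j-h-\nu$. Hence $h+q-j\leq0$. So the
hypothesis of Lemma \ref{criterion} is satisfied, and the theorem follows from Lemma
\ref{restriction}. \qed

\begin{example}
Consider six equally weighted points in the plane, so that $n=d=6$, $k=3$, $a=2$ and
$M=N=1$. Here the theorem does not apply. Take the orbit with $c=2$ and $|I|=5$, for which
$h=9$. The summand \eqref{summand} with
$$\mu=\pi=(2),\quad\kappa=(0,0),\quad\gamma=(-1,-1),\quad j=10,\quad x=\nu=0$$
contains an invariant and has two inversions. So there is a nonzero obstruction group
in degree $9+2-10=1$. This is as it should be, because of the conic invariant.
\end{example}

\section{Flag manifolds and Grassmannians of $GL_n(\C)$}\label{consequences}

In this section every block has one element, so that $T=H$.

\begin{proof}[Proof of Theorem \ref{flags}]
The flag manifold is a closed $GL_n(\C)$--orbit in $\prod_pGr_{k_p}(\C^n)$. Restriction
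of sections is an equivariant homomorphism of graded rings
$A\to\bigoplus_NV_{N\lambda}$. It is nonzero in each degree and each $V_{N\lambda}$ is
irreducible, so it is onto. Hence it is onto on each weight space, and the theorem
follows from Theorem \ref{products}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{flagcorollary}]
Let $M$ be the least positive integer with $Ma_p\geq n-1$ for all $p$, and let
$R=R(\lambda,\br)$. Theorem \ref{flags} gives $R_D=R_MR_{D-M}$ for all $D\geq2M$. So
\begin{equation}\label{degreebound}
R\text{ is generated in degrees at most }2M-1.
\end{equation}
In (1) we have $M=1$, and (2) is (1) applied to $N\lambda$ and $N\br$. In general
$M\leq n-1$, which gives (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{grassmannians}]
Suppose that two of the $n$ partial sums $r_1+\dots+r_i$, $1\leq i\leq n$, are congruent
modulo $a$. Their difference is the sum of the $r_i$ over a nonempty proper subset. It is
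therefore equal to $ca$ with $0<c<k$, and $\br$ is on a wall. Thus if $\br$ is not on a
wall then $a\geq n$, and (1) follows from Corollary \ref{flagcorollary}(1). In all cases
$ka=|\br|\geq n$. So $M\leq k$ in \eqref{degreebound}, which gives (2).
\end{proof}

\section{The isometry groups of bilinear forms}\label{classical}

\subsection{The proof of Theorem \ref{isometrygroups}}

Put $\bar\imath=n+1-i$, and let the form pair the $i$--th basis vector with the
$\bar\imath$--th. A weight $\bc\in\Z^n$ of $H$ restricts to the weight
$(c_i-c_{\bar\imath})_{i\leq\ell}$ of the diagonal torus of $G$. We extend $\br$ to an
element of $\Z^n$ by requiring that $r_{\bar\imath}=-r_i$ for all $i$.

Let $k_1<\dots<k_m$ be the indices $i\leq\ell$ with $\lambda_i>\lambda_{i+1}$, so that
$\lambda$ is the restriction of $\sum a_p\varpi_{k_p}$. Let $A$ be the corresponding
ring. The flag manifold of $G$ attached to $\lambda$ is a closed $G$--orbit of isotropic
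flags in $\prod Gr_{k_p}(\C^n)$. As in \S\ref{consequences}, restriction maps $A$
equivariantly onto the ring $\bigoplus_NV_{N\lambda}$ of $G$. Hence $R(2\lambda,2\br)$ is
a graded quotient of the ring $Q$ defined by
$$Q_N=\bigoplus A_{2N}[\bc],\qquad\text{the sum over all $\bc$ with }
c_i-c_{\bar\imath}=2Nr_i\text{ for all }i.$$
It suffices to show that $Q_MQ_N=Q_{M+N}$.

Theorem \ref{products} does not apply to the torus of $G$, so we pass to a double cover
of the problem. The device is similar to the passage from a graph to a bipartite graph in
the usual proof of Petersen's theorem on two-factors. Define a graded ring $D$ by
$$D_N=\bigoplus A_N[\bb]\otimes A_N[\bb'],\qquad\text{the sum over all $\bb,\bb'$ with }
b_i-b'_{\bar\imath}=Nr_i\text{ for all }i.$$
If $\bc=\bb+\bb'$ then
\begin{equation}\label{difference}
c_i-c_{\bar\imath}=(b_i-b'_{\bar\imath})-(b_{\bar\imath}-b'_i).
\end{equation}
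So multiplication in $A$ defines a homomorphism of graded rings $D\to Q$.

\begin{lemma}\label{doubleonto}
If $Na_p\geq n-1$ for all $p$, then $D_N\to Q_N$ is onto.
\end{lemma}

\begin{proof}
Take the sets $\{i,\bar\imath\}$ as blocks, and let $\bc$ be a weight that occurs in
$Q_N$. The sum of $\bc$ over a block with two elements is even, because
$c_i-c_{\bar\imath}$ is even. If $n$ is odd then the middle entry of $\bc$ is even too,
because $|\bc|=2N\sum k_pa_p$.

We apply Theorem \ref{products} in degrees $1$ and $1$ to the ring
$\bigoplus_jA_{jN}$, with half of the block sums of $\bc$ as the weight. Taking components
of $H$--weight $\bc$, we see that $A_{2N}[\bc]$ is spanned by the products
$A_N[\bb]A_N[\bb']$ for which $\bb+\bb'=\bc$ and $\bb$, $\bb'$ have the same block sums.
The last condition says that $b_i-b'_{\bar\imath}=-(b_{\bar\imath}-b_i')$. Together with
\eqref{difference} it gives $b_i-b'_{\bar\imath}=Nr_i$.
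\end{proof}

\begin{lemma}\label{doublenormal}
If $M\leq N$ and $Ma_p\geq n-1$ for all $p$, then $D_MD_N=D_{M+N}$.
\end{lemma}

\begin{proof}
We use the duality of \cite{HM}, \S4. The Hodge star induces an isomorphism of graded
rings
$$\widetilde\Psi:\bigoplus_NV_{N\varpi_k}\to\bigoplus_NV_{N\varpi_{n-k}},$$
which sends each Pl\"ucker coordinate to the complementary one, up to sign. In degree $N$
it carries the weight $\bb'$ to the weight $N\varpi_n-\bb'$.

Let $A^\vee$ be the ring built from the numbers $n-k_p$ and $a_p$, and let
$|\mathbf a|=\sum a_p$. Apply $\widetilde\Psi$ to each factor and follow it by the
permutation $i\mapsto\bar\imath$. We obtain an isomorphism $A\to A^\vee$ which in degree
$N$ carries the weight $\bb'$ to the weight with entries $N|\mathbf a|-b'_{\bar\imath}$.
Therefore
$$D\cong\bigoplus_N(A_N\otimes A_N^\vee)\big[N(\br+|\mathbf a|\varpi_n)\big].$$
The right-hand side is the ring of an $H$--quotient of a product of $2m$ Grassmannians,
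in which each exponent $a_p$ occurs twice. So Theorem \ref{products} applies.
\end{proof}

By Lemma \ref{doubleonto} the space $Q_{M+N}$ is the image of $D_{M+N}$. By Lemma
\ref{doublenormal} this image lies in $Q_MQ_N$. The last assertion of Theorem
\ref{isometrygroups} follows by taking $M=1$ for the pair $N\lambda$, $N\br$. \qed

\subsection{Schubert and Richardson varieties}

\begin{corollary}
Theorems \ref{grassmannians}, \ref{flags} and \ref{isometrygroups} and Corollary
\ref{flagcorollary} remain true if $V_{N\lambda}$ is replaced by the space of sections
over a Schubert variety or a Richardson variety in the flag manifold.
\end{corollary}

\begin{proof}
Such a variety is stable under the torus, and every section of an ample line bundle of
the flag manifold over it extends to the flag manifold \cite{BL}. So the new ring is a
graded quotient of the old one.
\end{proof}

These varieties are normal \cite{BL}, so generation in degree one again means projective
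normality of the quotient.

\subsection{Self-dual torus orbits}

Let $n=2k$, and let $\Psi$ be the involution of $Gr_k(\C^n)$ given by orthogonal
complement for the form $\sum x_i^2$. Let $\cQ$ be one of the two components of the
variety of isotropic $k$--planes for this form. Let $\Sigma\subset H$ be the group of
diagonal matrices with entries $\pm1$ and determinant one. It preserves $\cQ$.

If $\Psi(x)=t\cdot x$ with $t\in H$, then $t^{1/2}\cdot x$ is isotropic. A change of sign
of one coordinate exchanges the two components. Hence every torus orbit which is carried
to itself by $\Psi$ meets $\cQ$. These orbits are the self-associated point sets of
\cite{DO}.

\begin{proposition}
Let $\mathcal L$ be the Pl\"ucker line bundle. For $N\geq n-1$ the restriction map
$$V_{2N\varpi_k}[N\varpi_n]\to H^0(\cQ,\mathcal L^{2N})^\Sigma$$
is onto. Consequently $\cQ/\Sigma$ is embedded in $M_{\varpi_n}(\mathbb{CP}^{k-1})$ as a
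normal closed subvariety.
\end{proposition}

\begin{proof}
The Hodge star multiplies the Pl\"ucker vectors of the points of $\cQ$ by a nonzero
constant. So on $\cQ$ every homogeneous $g$ agrees with a nonzero multiple of
$\widetilde\Psi(g)$.

Restriction maps $V_{2N\varpi_k}$ onto the irreducible $SO_n(\C)$--module
$H^0(\cQ,\mathcal L^{2N})$. The $\Sigma$--invariants are therefore spanned by the
monomials in the Pl\"ucker coordinates whose weight $\bc$ has all entries even or all
entries odd. Replacing one factor by the complementary coordinate changes the parity of
every entry. So we may assume that $\bc=2\bb$.

By Theorem \ref{flags}, applied to $N\varpi_k$ and $\bb$, such a monomial is a sum of
products $fg$ with $f,g\in V_{N\varpi_k}[\bb]$. On $\cQ$ the product $fg$ is a multiple of
$f\widetilde\Psi(g)$, which has weight $N\varpi_n$.
\end{proof}

\section{Lower bounds}\label{lowerbounds}

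We first show that the number $n-1$ in Theorem \ref{grassmannians}(1) cannot be replaced
by $\sqrt{n/2}$.

\begin{proposition}
Let $k\geq3$ be odd, $n=k(k+1)/2$ and $a=(k+1)/2$. Then $R=R(a\varpi_k,\varpi_n)$ is not
generated in degree one.
\end{proposition}

\begin{proof}
Let $\dim E=k$, so that $R_N=((S^NE)^{\otimes n})^{SL(E)}$. The symmetric group $S_n$ acts
on $R$ by permuting the points. Since $n=\dim S^2E$, the space $R_2$ contains the line
$\bigwedge^n(S^2E)$, which is the sign representation. By Schur--Weyl duality $R_1$ is the
irreducible representation attached to the $k$ by $a$ rectangle. This rectangle differs
from its transpose, so $R_1\otimes R_1$ does not contain the sign representation.
\end{proof}

Next we show that generators of degree of order $\sqrt{n/\log n}$ occur.

\begin{proposition}
Let $n=2k$, $R=R(2\varpi_k,\varpi_n)$ and $N\geq2$. If $(3/2)^n>N(k+1)^{4N^2}$, then $R$
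needs a generator of degree $N$.
\end{proposition}

\begin{proof}
Put $W=\bigwedge^N\C^{2N}$ and $b_N=\dim W=\binom{2N}{N}$. By skew Howe duality
\cite{Howe} we have $R_N\cong(W^{\otimes n})^{SL_{2N}}$. In particular
$\dim R_N\leq b_N^n$, and the same bound holds in every degree.

Let the irreducible constituents of $W^{\otimes k}$ have dimensions $d_\nu$ and
multiplicities $m_\nu$. Since $W$ is self-dual, $\dim R_N=\sum m_\nu^2$. The highest
weights $\nu$ have at most $2N$ parts, each at most $k$. So there are at most
$(k+1)^{2N}$ of them, and Weyl's formula gives $d_\nu\leq(k+1)^{N(2N-1)}$. By the
Cauchy--Schwarz inequality,
$$\dim R_N\geq\frac{(\sum m_\nu d_\nu)^2}{\sum d_\nu^2}\geq b_N^n\,(k+1)^{-4N^2}.$$

The ratio $b_i/b_{i-1}=4-2/i$ increases with $i$. Hence
$b_ib_{N-i}\leq b_1b_{N-1}\leq\frac23b_N$ for $0<i<N$. The products of elements of lower
degree therefore span a subspace of $R_N$ of dimension at most $N(\frac23b_N)^n$. By
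hypothesis this is less than $\dim R_N$.
\end{proof}

\section{Further questions}

\subsection{The true order of the bounds}

The largest degree of a generator of a ring $R(\lambda,\br)$ for $GL_n(\C)$ lies between a
constant times $\sqrt{n/\log n}$ and $2n-3$. We do not know its order of growth. The number
$n$ enters our proof only through the estimate \eqref{conditionC}.

\subsection{Levels not on a wall}

For a Grassmannian, a level not on a wall forces $a$ to be large. For other flag manifolds
some of the $a_p$ can remain small, and our argument does not cover this case.

\begin{problem}
Let $\br$ be an integral regular value of the momentum map of a flag manifold of
$GL_n(\C)$. Is $R(\lambda,\br)$ always generated in degree one?
\end{problem}

\subsection{The exceptional groups}

Our method uses the defining representation, and it says nothing about the five
exceptional groups. It would be interesting to have a proof that applies to all root
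systems, with the Coxeter number in the role of $n$.

\begin{thebibliography}{HMSV}

\bibitem[BKS]{BKS} S.~Bakshi, S.~S.~Kannan and K.~V.~Subrahmanyam, \emph{Torus quotients
of Richardson varieties in the Grassmannian}, arXiv:1901.01043.

\bibitem[BL]{BL} M.~Brion and V.~Lakshmibai, \emph{A geometric approach to standard
monomial theory}, Represent. Theory \textbf{7} (2003), 651--680.

\bibitem[DO]{DO} I.~Dolgachev and D.~Ortland, \emph{Point sets in projective spaces and
theta functions}, Ast\'erisque \textbf{165} (1988).

\bibitem[Hd]{Howard} B.~J.~Howard, \emph{Matroids and geometric invariant theory of torus
actions on flag spaces}, arXiv:math/0511608.

\bibitem[HMc]{HMc} B.~J.~Howard and T.~B.~McAllister, \emph{Degree bounds for type-A weight
rings and Gelfand--Tsetlin semigroups}, arXiv:0812.0826.

\bibitem[HM]{HM} B.~J.~Howard and J.~J.~Millson, \emph{The Chevalley involution and a
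duality of weight varieties}, Asian J. Math. \textbf{8} (2004), 685--732.

\bibitem[HMSV]{HMSV} B.~Howard, J.~Millson, A.~Snowden and R.~Vakil, \emph{The ideal of
relations for the ring of invariants of $n$ points on the line}, J. Eur. Math. Soc.
\textbf{14} (2012), 1--60.

\bibitem[He]{Howe} R.~Howe, \emph{Perspectives on invariant theory: Schur duality,
multiplicity-free actions and beyond}, The Schur lectures (1992), Israel Math. Conf. Proc.
\textbf{8} (1995), 1--182.

\bibitem[J]{Jantzen} J.~C.~Jantzen, \emph{Representations of algebraic groups}, second
edition, Amer. Math. Soc., 2003.

\bibitem[Ka]{Kapranov} M.~M.~Kapranov, \emph{On the derived categories of coherent sheaves
on some homogeneous spaces}, Invent. Math. \textbf{92} (1988), 479--508.

\bibitem[Ke]{Kempe} A.~B.~Kempe, \emph{On regular difference terms}, Proc. London Math.
Soc. \textbf{25} (1894), 343--359.

\bibitem[KW]{KW} A.~D.~King and C.~H.~Walter, \emph{On Chow rings of fine moduli spaces of
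modules}, J. Reine Angew. Math. \textbf{461} (1995), 179--187.

\bibitem[Ko]{Kostant} B.~Kostant, \emph{Lie algebra cohomology and the generalized
Borel--Weil theorem}, Ann. of Math. \textbf{74} (1961), 329--387.

\bibitem[NPJ]{NPJ} A.~Nayek, S.~K.~Pattanayak and S.~Jindal, \emph{Projective normality of
torus quotients of flag varieties}, arXiv:1906.09759.

\bibitem[NS]{NS} A.~Nayek and P.~Saha, \emph{Torus quotient of the Grassmannian
$G_{n,2n}$}, arXiv:2111.00802.

\bibitem[T]{Teleman} C.~Teleman, \emph{The quantization conjecture revisited}, Ann. of
Math. \textbf{152} (2000), 1--43.

\bibitem[VdB]{VdB} M.~Van den Bergh, \emph{Cohen--Macaulayness of modules of covariants},
Invent. Math. \textbf{106} (1991), 389--409.

\end{thebibliography}

\end{document}
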